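\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\va{\varphi}
\def\o{\omega}
\def\p{\partial}

\begin{document}
\title{Samuel's problem: missing examples\\ and the global solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the pairs of immersions of a connected manifold of dimension $n\ge3$ into Euclidean space that share their Gauss map and induce conformal, nonhomothetic metrics. For every $n\ge 4$, two families of solutions are missing from the list of Dajczer and Tojeiro. The enlarged list is shown to be exhaustive near every point, with no constant rank assumption, and globally when one of the metrics is complete.
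\end{abstract}

\section{Introduction}

How much of a Euclidean submanifold can be recovered from its Gauss map and its conformal structure? Christoffel \cite{ch} showed that a surface in $\R^3$ is locally recovered up to homothety and translation, unless it is minimal or isothermic. Samuel \cite{sa} extended this to any codimension, and asked for all pairs of immersions $f,g\colon M^n\to\R^N$ with the same Gauss map and conformal induced metrics. For $n\ge3$ he settled the analytic case under an integrability hypothesis.

When the two metrics agree, the answer is due to Dajczer and Gromoll \cite{dg}; see also \cite{mn}. In the conformal case, Vergasta \cite{ve} derived the basic equation, Dajczer and Vergasta \cite{dv} treated hypersurfaces, and Tojeiro \cite{to} treated Christoffel transforms. The closest work to ours is that of Dajczer and Tojeiro \cite{dt}. Their Theorem 22 states that every nonisometric solution with $n\ge3$ comes from a minimal real Kaehler cone or from a warped product over a curve or a minimal surface. Its proof assumes that certain eigenbundles have constant rank. (Here and below we refer to the arXiv version of \cite{dt}, and have not compared it with the journal version.)

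It turns out that this list is incomplete in each dimension $n\ge4$, for two unrelated reasons. First, one may take a \emph{product} of cones, deform its factors isometrically and independently, and then invert. Second, the two spherical fibers of a triply warped product may have \emph{different radii}. This allows new profiles, among them one-parameter families in $\R^4$ obtained from any minimal surface in $\R^3$. There are also solutions with an axis, where a fiber collapses and the ranks jump.

Our main result, Theorem \ref{main}, says that nothing else occurs. It describes the pair near every point, and a single type prevails on the whole manifold. If $f$ is complete the description is global (Theorem \ref{complete}). In particular, we find all compact solutions, and none of them is an embedded hypersurface.

Like \cite{sa} and \cite{dt}, we use complex eigenvectors of the orthogonal tensor $T$ that relates $f_*$ to $g_*$. There are two new ingredients. One is a pointwise lemma that replaces most of the case analysis. The other is that a lift of $T$ to the Clifford bundle solves a linear elliptic equation, so that unique continuation applies although $f$ is only smooth.

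Section 2 collects the basic equations. Section 3 describes the examples and shows which ones are new. In Section 4 we state the classification and prepare its proof, which is given in Section 5. The last section deals with complete and compact submanifolds.

\section{The basic equations}

Throughout, $M^n$ is connected, $n\ge3$, and maps are smooth. We call $(f,g)$ a \emph{Samuel pair} if $f,g\colon M^n\to\R^N$ are immersions with the same Gauss map and conformal induced metrics. We give $M$ the metric induced by $f$, with curvature tensor $R$ and second fundamental form $\a$. Then
$$
g_*=e^\va f_*T
$$
for a function $\va$ and an orthogonal tensor $T$. Pairs are classified up to translations of $f$ and $g$ and multiplication of $g$ by a nonzero constant. Replacing $g$ by $-g$ replaces $T$ by $-T$. We write $\o=\n\va$ and $(X\wedge Y)W=\<Y,W\>X-\<X,W\>Y$.

\begin{lemma}[\cite{ve}, \cite{dt}]
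Every Samuel pair satisfies
\begin{equation}\label{basic}
\n_XT=T\circ(X\wedge\o)\quad\text{and}\quad \a(TX,Y)=\a(X,TY).
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $g_*Y=e^\va f_*TY$ along $X$. The normal component shows that $\a(X,TY)$ is symmetric. The tangent component is $T\tilde\n_XY=X(\va)TY+\n_XTY$, where $\tilde\n_XY=\n_XY+X(\va)Y+(X\wedge\o)Y$ is the connection of $g$.
\end{proof}

At each point we have $T_pM=L_+\oplus L_-\oplus L_c$, where $L_\pm=\ker(T\mp I)$ and $L_c$ is their orthogonal complement. All tensors are extended complex multilinearly. By \eqref{basic}, $\a(Y,W)=0$ if $Y,W$ are eigenvectors of $T$ with distinct eigenvalues.

Define a symmetric tensor by
$$
BX=\n_X\o-\<X,\o\>\o+\tfrac12|\o|^2X .
$$
The first equation in \eqref{basic} says that $T^{-1}\circ\n_X\circ T=\n_X+X\wedge\o$. Taking curvatures,
$$
T^{-1}R(X,Y)T=R(X,Y)-BX\wedge Y-X\wedge BY .
$$
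The second says that $T^{-1}A=AT$ for each shape operator $A$. By the Gauss equation, the left side above is then $R(TX,TY)$. Thus
\begin{equation}\label{curv}
R(X,Y)-R(TX,TY)=BX\wedge Y+X\wedge BY.
\end{equation}

Let $\beta=\n^\perp\a$, which is totally symmetric by the Codazzi equation. Differentiating the second equation in \eqref{basic} gives, at a point where $TY=\nu Y$ and $TW=\mu W$,
\begin{equation}\label{cod}
(\mu-\nu)\beta(X,Y,W)=\mu\,\a((X\wedge\o)Y,W)-\nu\,\a(Y,(X\wedge\o)W).
\end{equation}

\section{The examples}

\subsection{Cones}

\begin{example}\label{cone}
Let $f$ be a cone, that is, $f=f_*\xi$ for a nowhere vanishing vector field $\xi$. Then $\n\xi=I$ and $\a(\xi,\cdot)=0$. Let $S$ be a parallel orthogonal tensor with $\a(SX,Y)=\a(X,SY)$. The map $f'=f_*S\xi$ satisfies $f'_*=f_*S$. Hence
$$
g=f'/|f'|^2
$$
forms a Samuel pair with $f$, with $e^\va=|\xi|^{-2}$ and $T=S\mathcal R$. Here $\mathcal R$ is the reflection in $\xi^\perp$.
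\end{example}

These pairs can be made explicit as in \cite{dg}. The eigenbundles of $S+S^{-1}$ are parallel, and $\a$ vanishes on any two distinct ones. By de Rham's theorem and Moore's lemma \cite{mo}, locally $f=f_1\times\dots\times f_k$ and $f'=f_1'\times\dots\times f_k'$, where each $f_j$ has tangent position vector. On each factor, either $S=\pm I$ and $f_j'=\pm f_j$, or $S=\cos\theta_jI+\sin\theta_jJ$ for a Kaehler structure $J$. In the latter case $f_j$ is minimal and $f_j'$ lies in its associated family. Conversely, every such product gives an example.

\subsection{Warped products over curves}

\begin{example}\label{curve}
Take an orthogonal splitting $\R^N=V_0\oplus V$, a regular curve $(h,a)$ in $V_0\times(0,\infty)$, and an immersion $\ell\colon F^{n-1}\to V$ into a sphere centered at the origin. If $a$ is constant, $\ell$ may be any immersion. Then
\begin{equation}\label{fcurve}
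f=(h,a\ell),\qquad g=(\tilde h,\ell/a),\qquad\text{where }\tilde h'=-h'/a^2,
\end{equation}
is a Samuel pair. Indeed, $g_*=-a^{-2}f_*$ along the curve and $g_*=a^{-2}f_*$ along $F$.
\end{example}

\subsection{Warped products over minimal surfaces}

\begin{example}\label{surf}
Take an orthogonal splitting $\R^N=V_0\oplus V_+\oplus V_-$ and integers $s_\pm\ge0$ with $s_++s_-=n-2$. Let $\ell_\pm\colon F_\pm^{s_\pm}\to V_\pm$ be immersions into spheres of radii $c_\pm$ centered at the origin. If $s_\pm=0$, we let $F_\pm$ be a point, $V_\pm=0$ and $c_\pm=0$.

Let $w=a+ib$ be a nonconstant holomorphic function without zeros on a simply connected Riemann surface $\Sigma$. Let $h\colon\Sigma\to V_0$ be such that the \emph{profile} $(h,c_+a,c_-b)$ is a conformal minimal immersion. Since $h$ is harmonic, there is $\tilde h\colon\Sigma\to V_0$ with $\tilde h_z=-h_z/w^2$. On $\Sigma\times F_+\times F_-$ set
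\begin{equation}\label{fsurf}
f=(h,\,a\ell_+,\,b\ell_-),\qquad g=\Big(\tilde h,\,\frac{a}{|w|^2}\ell_+,\,-\frac{b}{|w|^2}\ell_-\Big).
\end{equation}
As $1/w=(a-ib)/|w|^2$, we have $g_z=-f_z/w^2$. Moreover, $g_*=\pm|w|^{-2}f_*$ along $F_\pm$. Thus $(f,g)$ is a Samuel pair where $f$ is an immersion. This only requires $a\ne0$ if $s_+>0$, and $b\neq0$ if $s_->0$.
\end{example}

\begin{example}\label{axis}
In Example \ref{surf}, let $s_+>0$, let $\Sigma$ be a square $|a|<\delta$, $|b-b_0|<\delta$ with $b_0>\delta$, and let $h$ be even in $a$. Then $\tilde h$ is also even in $a$. Let $\ell_+$ be the inclusion of the whole sphere of radius $c_+$ in $V_+$. In the variable $y=a\ell_+\in V_+$, formula \eqref{fsurf} reads
$$
f=\big(h(|y|/c_+,b),\,y,\,b\ell_-\big),\qquad
g=\Big(\tilde h(|y|/c_+,b),\,\frac{y}{|w|^2},\,-\frac{b}{|w|^2}\ell_-\Big),
$$
with $|w|^2=|y|^2/c_+^2+b^2$. These are smooth immersions, and form a Samuel pair, also along the \emph{axis} $y=0$.
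\end{example}

\subsection{The missing examples}

Apart from totally geodesic immersions, the list in \cite[Theorem 22]{dt} consists of:
\begin{itemize}
\item[(a)] Example \ref{cone} with a single factor, which is Kaehler;
\item[(b)] Example \ref{curve};
\item[(c)] Example \ref{surf} with $s_+s_-=0$;
\item[(d)] Example \ref{surf} with $c_+=c_-$.
\end{itemize}

\begin{proposition}\label{new}
For each $n\ge4$, both Example \ref{cone} and Example \ref{surf} contain pairs that are not totally geodesic and are of none of the types {\rm(a)--(d)} on any open subset.
\end{proposition}

\begin{proof}
In (a) and (b), $\tr T$ is constant. In Example \ref{surf}, $\o\perp L_\pm$ wherever $L_c\ne0$.

Let $f=f_1\times f_2$, where $f_1$ is any minimal real Kaehler cone (a plane will do) and $f_2$ is a nowhere totally geodesic cone. Take $S=(\cos\theta I+\sin\theta J)\oplus I$ with $0<\theta<\pi$. Then
$$
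\tr T=\tr S-2(\cos\theta\,|f_1|^2+|f_2|^2)/|f|^2
$$
is nowhere locally constant. This excludes (a) and (b), and shows that $L_c\neq0$ on a dense set. Since $\det T=-1$, there is a nonzero $v\in L_-$ at each point. If $v\perp\o$, then $v\perp\xi$ and $Sv=Tv=-v$, which is impossible. This excludes (c) and (d).

Next, in Example \ref{surf} take $a,b>0$ as coordinates and
$$
h=(\cosh a\cos b,\ \cosh a\sin b),\qquad c_+^2-c_-^2=1,\quad c_->0 .
$$
The profile is conformal and harmonic. Let $\ell_\pm$ be round hyperspheres of $V_\pm$ with $s_\pm\ge1$, so that $N=n+2$. Here $\tr T$ is nowhere locally constant and $L_\pm\ne0$, which excludes (a), (b) and (c). The leaves of $L_\pm$ are round spheres parallel to $V_\pm$, of radii $c_+a$ and $c_-b$.

Suppose that the pair had the form (d) with subspaces $V_\pm'$. Then $V_\pm'\supset V_\pm$. If $e\in V_+'$ is orthogonal to $V_+$, then $e\in V_0$ and $\<h,e\>$ is an affine function of $a$, so $e=0$. Thus $V_+'=V_+$, and likewise $V_-'=V_-$. But then (d) forces the gradients of the radii $c_+a$ and $c_-b$ to have equal length, which is false.
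\end{proof}

\begin{remark}
In the second example the catenoid can be replaced by any minimal surface $(h,a)$ in $\R^3$ with $a$ nonconstant, $b$ being a harmonic conjugate of $a$. The resulting profiles are known degenerate minimal surfaces in $\R^4$; see \cite{ho} and \cite{le}.

The first omission in \cite{dt} arises in the proof of Lemma 29, where the differential of a Moebius transformation is taken to have constant eigenvalues. The second arises in the proof of Proposition 20. There, holomorphic functions with the same argument are identified, although they agree only up to a positive factor. Two such factors appear, and only one can be normalized.
\end{remark}

\section{The main result}

\begin{theorem}\label{main}
Let $(f,g)$ be a Samuel pair on a connected manifold $M^n$, $n\ge3$, with $\va$ nonconstant. Then one of the following holds:
\begin{itemize}
\item[(i)] The pair is as in Example \ref{cone} on all of $M$.
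\item[(ii)] Every point has a neighborhood where the pair is as in Example \ref{curve}.
\item[(iii)] Every point has a neighborhood where the pair is as in Example \ref{surf} or Example \ref{axis}, and the set $\{s_+,s_-\}$ does not depend on the point.
\end{itemize}
\end{theorem}

The cases $n=2$ and $\va$ constant are those solved in \cite{sa} and \cite{dg}. From now on $\va$ is assumed to be nonconstant.

\subsection{Unique continuation}

We use the Clifford bundle of $M$ with the relation $XX=|X|^2$. It is identified with $\Lambda TM$, and a subscript $k$ denotes the component of degree $k$. Locally, $T$ has a smooth lift $\psi$ to the Pin group, unique up to sign, with $TY=(\det T)\psi Y\psi^{-1}$.

At a given point, let $x_1,\dots,x_s$ be an orthonormal basis of $L_-$. Split $L_c$ into orthogonal planes that $T$ rotates by angles $\theta_j\in(0,\pi)$. For suitable orthonormal bases $u_j,v_j$ of these planes,
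\begin{equation}\label{psi}
\psi=\pm x_1\cdots x_s\prod_j\Big(\cos\frac{\theta_j}2+\sin\frac{\theta_j}2\,u_jv_j\Big).
\end{equation}
Hence \emph{the lowest degree in $\psi$ is $\dim L_-$ and the highest is $n-\dim L_+$}. Set
$$
\Psi=e^{-\va/2}\psi\quad\text{and}\quad\Xi=-\tfrac12\Psi\o .
$$

\begin{lemma}\label{uc}
We have
\begin{equation}\label{tw}
\n_X\Psi=\Xi X\quad\text{and}\quad\n_X\Xi=-\tfrac12\Psi\,BX .
\end{equation}
Moreover, there are integers $s_\pm$ such that $\Psi_k\equiv0$ unless $s_-\le k\le n-s_+$, and such that the set $M_0$ where $\dim L_+=s_+$ and $\dim L_-=s_-$ is open and dense.
\end{lemma}

\begin{proof}
The bivector $\sigma=\psi^{-1}\n_X\psi$ satisfies $(\n_XT)Y=T(\sigma Y-Y\sigma)$. By \eqref{basic},
$$
\sigma=\tfrac14(X\o-\o X)=\tfrac12(\<X,\o\>-\o X),
$$
which gives the first equation. The second follows from the first and the identity $\o X\o=2\<X,\o\>\o-|\o|^2X$.

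For an orthonormal basis we have $\sum(Be_i)e_i=\tr B$, because $B$ is symmetric. Thus $\tr\n^2\Psi=-\frac12(\tr B)\Psi$. Since the potential is a scalar, each $\Psi_k$ solves this equation as well. By Aronszajn's theorem \cite{ar}, a solution of $\tr\n^2\Phi=q\Phi$ on a connected manifold, with $q$ smooth, vanishes identically if it vanishes on an open set. So each $\Psi_k$ is either identically zero or nonzero on a dense open subset of $M$. Let $s_-$ and $n-s_+$ be the least and the greatest $k$ of the second kind. Then $M_0$ is the set where $\Psi_{s_-}$ and $\Psi_{n-s_+}$ are both nonzero.
\end{proof}

The first equation in \eqref{tw} has the form of the twistor equation for spinors; compare \cite{bfgk}.

\subsection{Basic lemmata}

\begin{lemma}\label{plane}
Let $P\subset T_pM$ be an invariant plane on which $T$ has nonreal eigenvalues. Then $B(P)\subset P$, $\tr B=0$, and
$$
BW=0,\qquad\a(\o,W)=0\qquad\text{for all } W\in P^\perp.
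$$
\end{lemma}

\begin{proof}
For an orthonormal basis $u,v$ of $P$, equation \eqref{curv} gives $Bu\wedge v+u\wedge Bv=0$. Hence $B$ preserves $P$, and so also $P^\perp$, and $B|_P$ has trace zero.

Take $Z\in P\otimes\mathbb C$ with $TZ=\lambda Z$ and $\<Z,\bar Z\>=1$. Then $\<BZ,\bar Z\>=0$ and $\a(Z,\bar Z)=0$. It suffices to consider $W\in P^\perp\otimes\mathbb C$ with $TW=\mu W$. By \eqref{curv} and the Gauss equation,
$$
-BW=(1-\lambda\mu)R(Z,W)\bar Z=(1-\lambda\mu)A_{\a(W,\bar Z)}Z .
$$
The right side vanishes, because $\a(W,\bar Z)=0$ unless $\mu=\bar\lambda$. Thus $BW=0$ and $\tr B=0$.

Now apply \eqref{cod} to $(Z,\bar Z,W)$ and to $(\bar Z,Z,W)$:
\begin{align*}
(\mu-\bar\lambda)\beta(Z,\bar Z,W)&=\mu\big(\<\o,\bar Z\>\a(Z,W)-\a(\o,W)\big),\\
(\mu-\lambda)\beta(Z,\bar Z,W)&=\mu\big(\<\o,Z\>\a(\bar Z,W)-\a(\o,W)\big).
\end{align*}
If $\mu=\bar\lambda$, the first equation gives $\a(\o,W)=0$. If $\mu=\lambda$, the second does. Otherwise $\a(Z,W)=\a(\bar Z,W)=0$. Subtracting then yields $\beta(Z,\bar Z,W)=0$, and again $\a(\o,W)=0$.
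\end{proof}

\begin{lemma}\label{iscone}
If $B=0$ and $\a(\o,\cdot)=0$ on $M_0$, then $(f,g)$ is as in Example \ref{cone} on all of $M$.
\end{lemma}

\begin{proof}
By density the hypotheses hold on $M$, and $\Xi$ is parallel by \eqref{tw}. So $4|\Xi|^2=e^{-\va}|\o|^2$ is a constant, which is not zero. Let $\mathcal R$ be the reflection in $\o^\perp$. Since $\Xi/|\Xi|$ is a lift of $S=T\mathcal R$, the tensor $S$ is parallel. Also, $\a(SX,Y)=\a(X,TY)$ is symmetric.

From $B=0$ we find that $\xi=-2\o/|\o|^2$ satisfies $\n\xi=I$. Hence $f-f_*\xi$ is constant, and we may take it to be zero. After rescaling $g$ we have $e^\va=|\xi|^{-2}$. Then $g$ has the same differential as the map in Example \ref{cone}.
\end{proof}

Parts (ii) and (iii) of the next lemma are special cases of theorems of Hiepko \cite{hi} and N\"olker \cite{no}. We include the short proofs, since we need to keep track of the constants.

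\begin{lemma}\label{warp}
Let $\epsilon=\pm1$, and assume that $L=L_\epsilon$ has constant positive rank on an open set.
\begin{itemize}
\item[(i)] If the rank is at least two, then $\o\perp L$.
\item[(ii)] Assume that $\o\perp L$, and that $\rho>0$ satisfies $\n\rho\perp L$ and
$$(I-\epsilon T^{-1})\n\log\rho=-\o.$$
Then $L^\perp$ is totally geodesic, and every point has a product neighborhood $K\times F$ with $TK=L^\perp$ and $TF=L$. On it $f=f_0+\rho\ell$, where $f_0$ and $\rho$ are defined on $K$ and $\ell$ is an immersion of $F$.
\item[(iii)] Let $V$ be the span of the image of $d\ell$. Up to a translation, we can choose $f_0$ and $\ell$ with values in $V^\perp$ and $V$, respectively, and with $|\ell|$ constant if $\rho$ is nonconstant.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $\epsilon=1$. For a section $Y$ of $L$ and any $X$, equation \eqref{basic} gives
$$
(I-T^{-1})\n_XY=\<X,Y\>\o-\<Y,\o\>X .
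$$
The left side is orthogonal to $L$. Choosing $0\ne X\in L$ orthogonal to $Y$ proves (i).

In (ii) we obtain $(\n_XY)_{L^\perp}=-\<X,Y\>\n\log\rho$. Thus $L$ is integrable and $L^\perp$ is totally geodesic, which gives the product neighborhood. For vector fields $X$ on $K$ and $Y$ on $F$, it also follows that $\n_XY=\n_YX=X(\log\rho)Y$. Since $\a(X,Y)=0$, the vector $f_*Y/\rho$ is constant along $K$. This proves (ii).

For (iii), subtract a constant from $\ell$ so that it takes values in $V$. The orthogonality of the factors reads
$$
\<df_0(X)+X(\rho)\ell,\,d\ell\>=0\quad\text{for all }X\in TK.
$$
If $\rho$ is constant, then $df_0\perp V$. Otherwise, fix one vector $X$ with $X(\rho)=1$, and let $v$ be the $V$-component of $df_0(X)$. Then $|\ell+v|$ is constant. After replacing $\ell$ by $\ell+v$ and $f_0$ by $f_0-\rho v$, we have $\<\ell,d\ell\>=0$, and again $df_0\perp V$.
\end{proof}

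\section{The proof of Theorem \ref{main}}

Let $r=n-s_+-s_-$ be the rank of $L_c$ on $M_0$. It is even.

\subsection{The case $r\ge4$}

At each point of $M_0$, Lemma \ref{plane} applies to two orthogonal planes. Their orthogonal complements span the tangent space, so $B=0$ and $\a(\o,\cdot)=0$. By Lemma \ref{iscone}, alternative (i) holds.

\subsection{The case $r=0$}

Here $\Psi$ is homogeneous, so $M_0=M$. Since $\o\not\equiv0$, Lemma \ref{warp}(i) shows that one of $L_\pm$ has rank one. Changing the sign of $g$ if needed, we let it be $L_-$. Then $L_+$ has rank $n-1\ge2$, and $\o\in L_-$. Lemma \ref{warp} applies to $L_+$ with $\rho=a:=e^{-\va/2}$, and gives $f=(h,a\ell)$ near any point. The map $g$ has the same differential as the one in \eqref{fcurve}. Thus (ii) holds.

\subsection{The case $r=2$}

By Lemma \ref{plane} and density, $\tr B=0$ on $M$. This means that
\begin{equation}\label{harm}
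e^{(n-2)\va/2}\ \text{ is a harmonic function on } M.
\end{equation}
In particular, $\va$ is not constant on any open set.

Put $s=s_-$. Then $\Psi=\Psi_s+\Psi_{s+2}$, and we define $a=|\Psi_{s+2}|$ and $b=|\Psi_s|$ on $M$. Thus $a^2+b^2=e^{-\va}$ and $M_0=\{ab\ne0\}$. On $M_0$ write $T|_{L_c}=\cos\theta I+\sin\theta J$, where $J^2=-I$ and $0<\theta<\pi$. By \eqref{psi},
\begin{equation}\label{w}
w:=a+ib=ie^{-(\va+i\theta)/2},\qquad\text{so that}\qquad e^{\va+i\theta}=-1/w^2 .
\end{equation}
A change in the sign of $g$ interchanges $L_+$ with $L_-$, and $a$ with $b$.

\begin{lemma}\label{dich}
Either alternative {\rm(i)} holds, or $\o\in L_c$ at every point of $M_0$.
\end{lemma}

\begin{proof}
Let $\o_\pm$ be the components of $\o$ in $L_\pm$. On $M_0$ we have $\Xi_{s+3}=-\frac12\Psi_{s+2}\,\o_+$ by \eqref{psi}. Also $BX\in L_c$ by Lemma \ref{plane}, so $\Psi\,BX$ is homogeneous of degree $s+1$. By \eqref{tw}, $\Xi_{s+3}$ is parallel on $M_0$, and hence on $M$. Therefore $a|\o_+|$ has the same value at all points of $M_0$. By symmetry, so does $b|\o_-|$.

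Suppose that one of these constants, say the first, is not zero. By Lemma \ref{warp}(i), $L_+$ is locally spanned on $M_0$ by a unit vector field $X$. Lemma \ref{plane} gives $0=\a(\o,X)=\<\o,X\>\a(X,X)$. Hence $\a(X,\cdot)=0$, and so $R(X,\cdot)=0$. As $BX=0$, equation \eqref{curv} yields $X\wedge BY=0$ for all $Y$. Since $BY\in L_c$, we get $B=0$.

Now let $Z\in L_c\otimes\mathbb C$ be an eigenvector of $T$. Then $\beta(X,X,Z)=(\n^\perp_Z\a)(X,X)=0$, and \eqref{cod} applied to $(X,X,Z)$ gives $\a(\o,Z)=0$. With Lemma \ref{plane}, this shows that $\a(\o,\cdot)=0$ on $M_0$. Lemma \ref{iscone} completes the proof.
\end{proof}

From now on we assume that $\o\in L_c$ on $M_0$, and prove (iii). Taking traces in \eqref{basic} gives $\n\tr T=(T^{-1}-T)\o$. Since $\tr T=s_+-s_-+2\cos\theta$, this says that $\n\theta=J\o$. By \eqref{w}, on $M_0$ we have $\n a,\n b\in L_c$ and
\begin{equation}\label{cr}
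\n b=J\n a,\qquad (I-T^{-1})\n\log a=-\o=(I+T^{-1})\n\log b .
\end{equation}
The holomorphic function $w$ also appears in \cite[Section 4.1]{dt}. Neither $a$ nor $b$ is constant on an open set.

Fix $p\in M$. After changing the sign of $g$ if needed, we have $b(p)>0$. Then $L_-$ has constant rank $s_-$ near $p$. If $s_->0$, the hypotheses of Lemma \ref{warp} hold there by continuity, with $\epsilon=-1$ and $\rho=b$. Thus, on a neighborhood $K\times F_-$ of $p$,
\begin{equation}\label{first}
f=(f_1,b\ell_-)\in V_-^\perp\oplus V_-,\qquad|\ell_-|=c_-,
\end{equation}
where $f_1$, $a$ and $b$ are defined on $K$. If $s_-=0$, let $K$ be a neighborhood of $p$. In both cases we identify $K$ with the leaf through $p$. It is totally geodesic and $TK$ is $T$-invariant. So $f$ and $g$ restrict to a Samuel pair on $K$, with the same functions $\va,a,b$ and with $L_-=0$. There are three possibilities.

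\medskip
\noindent{\bf Case 1.} $s_+=0$. Then $\Sigma=K$ is a surface. Orient it, and let $\theta\in(-\pi,\pi)$ now be the signed angle of $T|_{T\Sigma}$. By continuity, $\n\theta=J\o$ on $\Sigma$ for the corresponding complex structure. So \eqref{w} defines a holomorphic function $w=a+ib$, where $a$ may now change sign.

\medskip
\noindent{\bf Case 2.} $s_+>0$ and $a(p)>0$. Apply Lemma \ref{warp} on $K$ with $\epsilon=1$ and $\rho=a$. We obtain $K=\Sigma\times F_+$ near $p$, and $f|_K=(h_0,a\ell_+)\in V_+^\perp\oplus V_+$ with $h_0$ defined on $\Sigma$. Since $b$ is constant along $L_+$, equation \eqref{first} gives $V_+\perp V_-$. Hence $f=(h,a\ell_+,b\ell_-)$, and $w$ is holomorphic on $\Sigma$ by \eqref{cr}.

\medskip
In both cases $\Sigma$ is totally geodesic in $M$. On a dense subset it is tangent to $L_c$, where $\a(Z,\bar Z)=0$. So $f|_\Sigma$, which is congruent to $(h,c_+a,c_-b)$, is minimal. By \eqref{w}, $g$ has the same differential as the map in \eqref{fsurf}. Thus the pair is as in Example \ref{surf}.

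\medskip
\noindent{\bf Case 3.} $s_+>0$ and $a(p)=0$. Then $\dim K\ge3$, and the following lemma applies to $K$.

\begin{lemma}\label{ax}
Assume that $s_-=0$ and $a(p)=0$. Then there are an $(n-1)$-dimensional subspace $V\subset\R^N$, a constant $c>0$ and coordinates $(y,b)\in V\times\R$ near $p$ such that $a=|y|/c$ and, up to a translation,
$$
f=(h(a,b),y)\in V^\perp\oplus V,
$$
with $h$ harmonic and even in $a$.
\end{lemma}

\begin{proof}
Choose the lift so that $\Psi=b+\Omega$, where $\Omega$ is a bivector with $|\Omega|=a$. On $M_0$, $\Omega$ is a multiple of the area element of $L_c$, and $\Xi$ is a vector in $L_c$. Hence $\Xi$ is a vector field near $p$ with $\Xi\wedge\Omega=0$, and \eqref{tw} gives
\begin{equation}\label{om}
\n b=\Xi,\qquad\n_X\Omega=\Xi\wedge X .
\end{equation}

We claim that $\Xi(p)\ne0$. As $n\ge3$, the right side of \eqref{curv} determines $B$. Therefore $|B|\le C|T-I|\le C'a$ near $p$. By \eqref{tw} and \eqref{om},
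$$
|\n\Omega|+|\n\Xi|\le C''(|\Omega|+|\Xi|).
$$
If $\Xi(p)=0$, Gronwall's inequality along geodesics would give $a=0$ near $p$. This contradicts the density of $M_0$.

We can now write $\Omega=\Xi\wedge\zeta$ for a smooth vector field $\zeta\perp\Xi$. By \eqref{om}, $\n_X\zeta=X$ at $p$ for all $X\perp\Xi$. Let $u\in\R^{n-1}$ be the components of $|\Xi|\zeta$ in an orthonormal frame of $\Xi^\perp$. Then $(u,b)$ are coordinates on a neighborhood
$$
U=\{|u|<\delta,\ |b-b_0|<\delta\}
$$
of $p=(0,b_0)$, and $a=|u|$. On $U\cap M_0$ the leaves of $L_+$ are the level sets of $(a,b)$, which are connected spheres. Set $\p_a=\n a/|\Xi|^2$ and $\p_b=\Xi/|\Xi|^2$. By \eqref{cr}, these are the coordinate vector fields of $\Sigma$ in the description of Case 2. The field $\p_b$ is smooth on all of $U$.

By Case 2, the smooth map $q=\p_bf$ is locally on $U\cap M_0$ a harmonic function of $(a,b)$, and $\p_a\p_af=-q_b$. Since the leaves are connected, $q$ depends only on $(|u|,b)$. Restricting it to $u=(a,0,\dots,0)$, we may regard it as a smooth function on the square $|a|,|b-b_0|<\delta$, even in $a$ and harmonic. Let
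$$
h(a,b)=\int_{b_0}^bq(a,t)\,dt+m(a),
$$
where $m''=-q_b(\cdot,b_0)$, $m'(0)=0$ and $m(0)=f(p)$. Then $h$ is harmonic and even in $a$. The map $y=f-h(|u|,b)$ is therefore smooth on $U$, and
$$
y(p)=0,\qquad\p_by=0,\qquad\p_a\p_ay=0 .
$$

Start at any point of $U\cap M_0$. Follow $\pm\p_b$ to the level $b=b_0$, and then follow $-\p_a$ towards $p$. On the first leg $y$ and $a$ are constant. On the second, $y$ is affine in $a$ and tends to zero with $a$. So $y/a$ is constant along the whole path. On the level $b=b_0$ we have $y=Du+O(|u|^2)$, where $D$ is a similarity of ratio $c=1/|\Xi(p)|$ onto $V=f_*(\Xi(p)^\perp)$. Letting $a\to0$ shows that $y\in V$ and $|y|=ca$ throughout $U$. In particular, $(y,b)$ are coordinates near $p$.

Finally, $f_*L_+=V\cap y^\perp$ is orthogonal to $\p_af=h_a+y/a$ and to $\p_bf=h_b$. For fixed $(a,b)$, the point $y$ ranges over a whole sphere in $V$, and $\dim V\ge2$. Hence $dh\perp V$.
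\end{proof}

As in Case 2, the subspace $V_+=V$ is spanned by vectors in $f_*L_+$, so it is orthogonal to $V_-$. Combining the lemma with \eqref{first}, we see that $f$ is as in Example \ref{axis}. The differential of $g$ agrees with that of the example on $M_0$, and hence everywhere. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}
The positivity of the ambient inner product entered this proof only to obtain orthogonal splittings of $\R^N$ through Lemma \ref{warp}(iii). So Theorem \ref{main} also holds for spacelike immersions into semi-Euclidean spaces, if \eqref{fcurve} and \eqref{fsurf} are read as sums, such as $f=h+a\ell_++b\ell_-$. The conditions on the data are then that the factors of $M$ be mutually orthogonal, and that $f$ be conformal and harmonic along $\Sigma$.
\end{remark}

\section{Complete and compact submanifolds}

\begin{theorem}\label{complete}
In Theorem \ref{main}, assume that the metric induced by $f$ is complete. Then there is a surjective map $\pi\colon\R\times F\to M$ or $\pi\colon\Sigma\times F_+\times F_-\to M$ such that $(f\circ\pi,g\circ\pi)$ is given globally by \eqref{fcurve} or \eqref{fsurf}, respectively, with complete factors. The map $\pi$ is the universal covering of $M$ or, if there are axis points, of the real blow-up of $M$ along them.
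\end{theorem}

\begin{proof}
Alternative (i) cannot occur, since $\xi$ would vanish after finite time along a geodesic tangent to $-\xi$.

In case (ii), a unit vector field spanning $L_-$ on the universal cover is geodesic and has integrable orthogonal complement. So it is the gradient of a function $t$. Its flow is complete and identifies the cover with $\R\times F$, where $F=t^{-1}(0)$. The proof of Lemma \ref{warp} applies on this whole product and gives \eqref{fcurve}.

In case (iii), the axis points form a closed submanifold of codimension at least two. Let $\hat M\to M$ be the real blow-up along it, which is a proper map. Over a neighborhood as in Example \ref{axis}, $\hat M$ is the quotient of $\Sigma\times F_+\times F_-$ by the free involution that changes the signs of $a$ and $\ell_+$. Consider on $M_0$ the metric obtained by dividing that of $M$ by $a^2$ on $L_+$ and by $b^2$ on $L_-$. Locally it is the product of the metrics induced by the profile, $\ell_+$ and $\ell_-$. Hence it extends to a Riemannian metric on $\hat M$, for which $L_c$, $L_+$ and $L_-$ extend to parallel distributions.

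We claim that this metric is complete. By properness, a geodesic $\gamma\colon[0,t_0)\to\hat M$ with $t_0<\infty$ can be continued if its projection to $M$ has finite length. This holds if $\gamma$ is tangent to $L_c$, and also if $a^2+b^2=e^{-\va}$ is bounded along $\gamma$. In general, let $\gamma_0$ be the geodesic whose initial velocity is the $L_c$-component of $\gamma'(0)$. It is defined for all time, and $\va\circ\gamma=\va\circ\gamma_0$ for small $t$. Both functions are real analytic, since locally they are values of a harmonic function along a geodesic of a minimal surface. So they agree on $[0,t_0)$. Hence $\va\circ\gamma$ is bounded, and the claim follows.

By de Rham's theorem, the universal cover of $\hat M$ is a product $\Sigma\times F_+\times F_-$. The functions $a^2$ and $b^2$ are defined on $\Sigma$. Locally they have real analytic square roots, unique up to sign, and these extend to all of $\Sigma$. We denote them again by $a$ and $b$. Then $w=a+ib$ is holomorphic for one orientation of $\Sigma$. By the local models, the differentials of $f\circ\pi$ along $F_+$ and $F_-$ are $a$ and $b$ times closed one-forms on $F_+$ and $F_-$, respectively. Thus $f\circ\pi=h+a\ell_++b\ell_-$ globally. The argument for Lemma \ref{warp}(iii), applied to $F_-$ and then to $F_+$, puts this in the form \eqref{fsurf}. The formula for $g\circ\pi$ follows by comparing differentials.
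\end{proof}

\begin{corollary}
Let $M^n$ be compact and connected, $n\ge3$.
\begin{itemize}
\item[(i)] If $M$ carries a Samuel pair with $\va$ nonconstant, then $M$ fibers over the circle. On the universal cover the pair is given by \eqref{fcurve}, for a closed curve $(h,a)$ with
\begin{equation}\label{per}
\oint a^{-2}\,dh=0 .
\end{equation}
\item[(ii)] If $f\colon M^n\to\R^{n+1}$ is an embedding, then every Samuel pair $(f,g)$ has $g=cf+v$ with $c\in\R$ and $v\in\R^{n+1}$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) By \eqref{harm} and the maximum principle, only the first possibility in Theorem \ref{complete} occurs. Deck transformations preserve $f$ and $g$, hence also $h$, $a$, $\tilde h$ and the product structure. They act on the arclength parameter by $t\mapsto\pm t+\tau$. Since the curve $(h,a)$ is regular, the minus sign is impossible and the numbers $\tau$ form a discrete group. This group is nontrivial, for otherwise $t$ would descend to a function on $M$ without critical points. So $t$ descends to a submersion onto a circle, and $h$, $a$, $\tilde h$ are periodic. The periodicity of $\tilde h$ is \eqref{per}.

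(ii) Suppose that $\va$ is nonconstant. In (i) we have $\dim V\ge n$, and $V_0\neq0$ because the curve is closed and regular. Thus $f(M)$ is a rotation hypersurface over a closed plane curve. As $f$ is an embedding, this curve traces the boundary of a domain $D$ in the half-plane $a>0$. By Green's theorem, the integral in \eqref{per} is a nonzero multiple of $\iint_Da^{-3}>0$, a contradiction.

Hence $\va$ is constant and $T$ is parallel. At a point where the second fundamental form is definite we have $L_c=0$, since $\a(Z,\bar Z)=0$ for every nonreal eigenvector $Z$. The sectional curvatures there are positive, so the parallel bundles $L_\pm$ cannot both be nontrivial. Therefore $T=\pm I$.
\end{proof}

Conversely, a closed regular curve satisfying \eqref{per} and a spherical immersion of a compact manifold $F^{n-1}$ give a Samuel pair on $\mathbb S^1\times F$. The figure eight $h=\sin t$, $a=2+\sin2t$ is such a curve. So embeddedness cannot be dropped in part (ii).

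\end{document}
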